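\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{mainprop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\th}{\theta}
\newcommand{\up}{\Upsilon}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

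\title[Total $Q$-prime curvature and log canonical volume]{Total $Q$-prime curvature of strictly pseudoconvex domains and the log canonical volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We express the log canonical volume of an affine manifold, under an ampleness condition, as a limit of total $Q$-prime curvatures of strictly pseudoconvex subdomains. It follows that the total $Q$-prime curvature of a domain in $\bC^2$ can be any real number, and that the ball ceases to be the maximizer as soon as Euler number $2$ is allowed. In higher dimensions, the same domains are asymptotic counterexamples to Ramadanov's conjecture. The proof uses the K\"ahler--Einstein metric of Kobayashi and Tian--Yau.
\end{abstract}
\maketitle

\section{Introduction}
Curvature integrals that do not depend on a choice of scale are often extremized by the flat model. In conformal geometry, Gursky \cite{G} proved that the total $Q$-curvature of a closed $4$-manifold with nonnegative Yamabe constant is at most that of the round sphere.

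In CR geometry, the corresponding integrand is the {\em $Q$-prime curvature} $Q'$ of Case--Yang \cite{CY} and Hirachi \cite{H1}, which is defined for pseudo-Einstein contact forms $\th$. At any one point, the scalar curvature and the torsion of such a form can be removed by Hirachi's normal form \cite{H3}. Globally, an invariant remains: on a closed strictly pseudoconvex CR manifold $M$ of dimension $2n+1$, the number
\[
\ol Q{}'(M)=\int_M Q'\,\th\wedge(d\th)^n
\]
is independent of $\th$; see \cite{H1,M}. For the boundary of a domain in $\bC^{n+1}$, it is a multiple of the renormalized volume of the Cheng--Yau metric \cite{HMM}. As the normalization of $Q'$ varies in the literature, we work with the ratio
\[
q(M)=\ol Q{}'(M)\big/\ol Q{}'(S^{2n+1}).
\]
For $n=1$, the number $-q$ is the Burns--Epstein invariant \cite{BE1}.

Three known results point to an extremal property of the sphere. Among domains in $\bC^{n+1}$, the ball is a local maximum in a formal sense \cite{H2,HMM}. If $n=1$ and the CR Yamabe constant is positive, then $q\le1$; see \cite{CY,CCY}. Finally, Burns and Epstein \cite{BE2} proved, with no curvature assumption, that
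\begin{equation}\label{BEineq}
q(\pa\Omega)\le\chi(\Omega)
\end{equation}
for every bounded strictly pseudoconvex domain $\Omega\subset\bC^2$. So the ball is a global maximum among the domains with Euler number $\chi\le1$. Large values of $q$ occur for circle bundles over curves of high genus \cite{BE1,T}, but I am not aware of an earlier example of a domain in $\bC^2$ with $q>1$.

We shall construct such domains by relating $q$ to an invariant from algebraic geometry. Let $\ol X$ be a connected projective manifold of dimension $n+1\ge2$, let $K$ be its canonical divisor, and let $D=\sum_j D_j$ be a reduced divisor with simple normal crossings. We call $X=\ol X\setminus D$ {\em admissible} if $K+D$ is ample and
\begin{equation}\label{adm}
c_1(K+D)=\sum_j a_j\,c_1(D_j)\quad\text{in }H^2(\ol X,\bR)
\end{equation}
for some real numbers $a_j>0$. The intersection number $(K+D)^{n+1}$ is the {\em log canonical volume} of $X$.

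\begin{mainthm}
Let $X$ be admissible. Then $X$ is exhausted by relatively compact strictly pseudoconvex domains $\Omega_L$, $L\gg1$, which are diffeomorphic to $X$, have pseudo-Einstein boundaries, and satisfy
\[
\lim_{L\to\infty}q(\pa\Omega_L)=\Big(\frac{-1}{n+1}\Big)^{n+1}(K+D)^{n+1}.
\]
\end{mainthm}

The domains $\Omega_L$ are the sublevel sets of a potential of the complete K\"ahler--Einstein metric of $X$. Many Zariski open subsets of $\bC^{n+1}$ are admissible, and for these we obtain bounded domains in $\bC^{n+1}$.

\begin{corA}
{\rm(1)} There are bounded strictly pseudoconvex domains in $\bC^2$ with $\chi=2$ and with $q$ arbitrarily close to $5/4$.

{\rm(2)} Every real number is equal to $q(\pa\Omega)$ for some bounded strictly pseudoconvex domain $\Omega\subset\bC^2$.
\end{corA}

Thus the condition $\chi\le1$, under which \eqref{BEineq} makes the ball a maximizer, is optimal.

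The second application concerns the Bergman kernel. Ramadanov's conjecture \cite{R}, in its usual modern form, states that a bounded strictly pseudoconvex domain in $\bC^{n+1}$ has spherical boundary if the coefficient of the logarithmic singularity of its Bergman kernel vanishes to infinite order at the boundary. For $n\ge2$ it is open, although it fails for disc bundles over compact manifolds \cite{EZ,EXX}. Our domains approximate the local geometry of such bundles inside $\bC^{n+1}$. Let $S$ be the Chern--Moser tensor, and let $\beta_l$ be the $l$-th normal derivative of the logarithmic coefficient, normalized as in \eqref{betal} below.

\begin{corB}
Let $n\ge2$. There are mutually diffeomorphic bounded strictly pseudoconvex domains $\Omega_L\subset\bC^{n+1}$, pseudo-Einstein contact forms $\th_L$ on $\pa\Omega_L$ whose volumes tend to $(2\pi)^{n+1}(n+1)!$, and a constant $c_n>0$, such that
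\[
\lim_{L\to\infty}\int_{\pa\Omega_L}\Big(\big||S|-c_n\big|+|\beta_l|\Big)\,\th_L\wedge(d\th_L)^n=0
\quad\text{for every }l\ge0.
\]
\end{corB}

This does not settle the conjecture, since the $\beta_l$ vanish only in the limit. It does show that $S$ need not be small in the mean when the $\beta_l$ are.

One may ask how much the limit in the theorem depends on the exhaustion. In $\bC^2$, no exhaustion with the same Euler number can exceed it by more than the factor $4/3$.

\begin{mainprop}
Let $X\subset\bC^2$ be admissible. Let $U_\nu\Subset X$ be strictly pseudoconvex domains with $\chi(U_\nu)=\chi(X)$, and assume that each compact subset of $X$ lies in $U_\nu$ for all large $\nu$. Then
\[
\limsup_{\nu\to\infty}q(\pa U_\nu)\le\tfrac13(K+D)^2.
\]
\end{mainprop}

I do not know whether $\frac13$ can be replaced by $\frac14$.

We begin in \S2 with the facts on pseudo-Einstein contact forms and $Q'$ that will be needed. In \S3 we define $\Omega_L$ and construct holomorphic coordinates in which its boundary converges, locally, as $L\to\infty$. In \S4 we compute the limit of the integral of an arbitrary local invariant. The theorem and the corollaries are deduced from this, and the proposition is proved last.

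\medskip
\noindent
{\em Notes.} When $D$ is smooth, $\pa\Omega_L$ approaches a circle bundle over $D$, and the value of the limit is the one computed for Sasakian $\eta$-Einstein manifolds in \cite{BE1,T,CG}. This case never occurs for a Zariski open set $X\subset\bC^{n+1}$: such an admissible $X$ carries a nonconstant unit, so the connected divisor $D$ is reducible. The new point is that the crossings of $D$ contribute nothing to the limit. The product structure of the K\"ahler--Einstein metric near $D$ is due to Schumacher \cite{S} and Rochon--Zhang \cite{RZ}; we include a short proof of the weak form that we use.

\medskip
\noindent
{\em Notations.} The indices $I,J$ take the values $0,\dots,n$, and $\alpha,\beta$ take the values $1,\dots,n$. We write $z=(z_0,z')$ and $d^c=\frac i2(\ol\pa-\pa)$, so that $dd^c=\ddb$. Domains have $C^\infty$ boundary, and defining functions are negative inside. A {\em K\"ahler--Einstein metric} always means one with $\Ric(\omega)=-\omega$, that is, $\ddb\log\det(\omega_{I\ol J})=\omega$.

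\section{Pseudo-Einstein contact forms and the \\ $Q$-prime curvature}
We use the conventions of \cite[\S2]{H3} for the Tanaka--Webster connection. Thus $d\th=ih_{\alpha\ol\beta}\th^\alpha\wedge\th^{\ol\beta}$, and the Ricci tensor, scalar curvature and torsion are $\Ric_{\alpha\ol\beta}$, $\Scal$ and $A_{\alpha\beta}$. For $\wh\th=e^{2\up}\th$,
\begin{equation}\label{trans}
\begin{aligned}
\wh A_{\alpha\beta}&=A_{\alpha\beta}+2i\up_{\alpha\beta}-4i\up_\alpha\up_\beta,\\
\wh\Scal&=e^{-2\up}\big(\Scal-2(n+1)(\up_\alpha{}^\alpha+\up^\alpha{}_\alpha+2n\up_\alpha\up^\alpha)\big).
\end{aligned}
\end{equation}
The {\em pseudo-Einstein} condition is the system
\[
n\Ric_{\alpha\ol\beta}=\Scal\,h_{\alpha\ol\beta},\qquad
\Scal_\alpha=inA_{\alpha\beta,}{}^\beta .
\]

Solutions can be obtained from the ambient complex manifold. Let $M=\{\rho=0\}$ be a strictly pseudoconvex hypersurface. We identify a volume form near $M$ with its density $v$ in holomorphic coordinates, and call it {\em flat} if $\log v$ is pluriharmonic. Fefferman's determinant
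\[
\calJ[\rho]=-\det\begin{pmatrix}\rho&\rho_{\ol J}\\ \rho_I&\rho_{I\ol J}\end{pmatrix}
\]
transforms in the same way as $v$. If $v$ is flat, then
\begin{equation}\label{theta}
\th=\big(\calJ[\rho]/v\big)^{-1/(n+2)}d^c\rho\,\big|_{TM}
\end{equation}
is pseudo-Einstein \cite[\S1.1 and Proposition 2.6]{HMM}. We need three facts about its $Q$-prime curvature.

\begin{itemize}
\item[(Q1)] The value of $Q'$ at a point is a continuous function of finite jets of $\rho$ and $v$ at that point. This is clear from the definition \cite{H1}, \cite[\S1.1]{HMM}: Fefferman's algorithm \cite{F1} produces the ambient metric from $\rho$ and $v$, and $Q'$ is obtained from a power of its Laplacian.

\item[(Q2)] If $A_{\alpha\beta}=0$ and $\Ric_{\alpha\ol\beta}=(n+1)\lambda h_{\alpha\ol\beta}$ for a constant $\lambda$, then $Q'=2(n!)^2\lambda^{n+1}$ in the normalization of \cite[Theorem 1.3]{T}; see also \cite{CG}. The standard sphere has $\lambda=1$ and volume $(2\pi)^{n+1}$.

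\item[(Q3)] If $M$ bounds a bounded strictly pseudoconvex domain $\Omega\subset\bC^2$, then
\[
q(M)=\frac1{16\pi^2}\int_M(\Scal^2-4|A|^2)\,\th\wedge d\th
=\chi(\Omega)-\int_\Omega\big(c_2-\tfrac13c_1^2\big),
\]
where $c_1,c_2$ are the Chern forms of the Cheng--Yau metric; see \cite{BE2} and \cite[Theorem 1.2]{CY}. The form $c_2-\frac13c_1^2$ is nonnegative on any K\"ahler--Einstein surface.
\end{itemize}

The following example will be our model. Let $\ddb\phi(z')$ be a K\"ahler--Einstein metric on an open set of $\bC^n$. On its product with $\bC\ni w$, put
\begin{equation}\label{model}
\rho=\Re w+\phi(z'),\qquad
v=\tfrac14e^{-\rho}\det(\phi_{\alpha\ol\beta}),\qquad
\xi=\frac{\pa}{\pa\Re w}.
\end{equation}
Another choice of the potential $\phi$ gives the same triple after a holomorphic change of $w$. The Einstein equation says that $v$ is flat, and $\calJ[\rho]=v$ on $M$. Hence \eqref{theta} gives
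\[
\th=\tfrac12\,d\Im w+d^c\phi,\qquad d\th=\ddb\phi .
\]
The Reeb field generates translations in $\Im w$, so the torsion vanishes and the Tanaka--Webster curvature is that of $\ddb\phi$. In particular, (Q2) applies with $\lambda=-1/(n+1)$.

\section{Coordinates on the level sets}
Let $X$ be admissible. Given $p\in D$, we renumber the components so that those through $p$ are $D_0,\dots,D_k$. We choose coordinates on the unit polydisc, centered at $p$, in which $D=\{z_0\cdots z_k=0\}$ and $D_j=\{z_j=0\}$. Put
\[
x_j=-\log|z_j|^2,\qquad
\omega_P=\sum_{j\le k}\frac{2i\,dz_j\wedge d\ol z_j}{|z_j|^2x_j^2}+\sum_{j>k}i\,dz_j\wedge d\ol z_j .
\]
All estimates below are made on $\{|z_I|\le3/4\text{ for all }I\}$. A function will be called {\em tame} if it and each of its covariant derivatives are bounded with respect to $\omega_P$. Smooth functions on $\ol X$ are tame, and so is $1/x_j$.

Let $s_j$ be the defining section of $D_j$. Choose hermitian metrics for which the norms $\|s_j\|$ are small enough, and set $y_j=-\log\|s_j\|^2$. The theorem of Kobayashi \cite{K} and Tian--Yau \cite{TY}, which requires only the ampleness of $K+D$, gives a complete K\"ahler--Einstein metric
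\[
\omega=\Theta-2\sum_j\ddb\log y_j+\ddb u_0
\]
on $X$. Here $\Theta$ is a K\"ahler form on $\ol X$ in the class $2\pi c_1(K+D)$, and in each chart $u_0$ is tame and $\omega$ is uniformly equivalent to $\omega_P$. Moreover,
\begin{equation}\label{volX}
\int_X\omega^{n+1}=(2\pi)^{n+1}(K+D)^{n+1}.
\end{equation}
By adjunction, the same theorem applies to $D_j^\circ=D_j\setminus\bigcup_{l\ne j}D_l$. It gives a complete K\"ahler--Einstein metric $\omega_j$ on $D_j^\circ$ with
\begin{equation}\label{volD}
\int_{D_j^\circ}\omega_j^n=(2\pi)^n(K+D)^n\cdot D_j .
\end{equation}

From \eqref{adm} and the $\pa\ol\pa$-lemma, we have $\Theta=\ddb(\sum a_jy_j+g)$ on $X$ for some $g\in C^\infty(\ol X)$. Hence $\omega=\ddb\psi$ with
\[
\psi=\sum_j(a_jy_j-2\log y_j)+g+u_0 .
\]
Since $y_j-x_j$ is smooth across $D$, in each chart we have
\begin{equation}\label{psi}
\psi=\sum_{j\le k}(a_jx_j-2\log x_j)+u,\qquad u\text{ tame}.
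\end{equation}
As all $a_j$ are positive, $\psi$ is an exhaustion function, and we add a constant so that $\psi\ge1$. We also see from \eqref{psi} that
\begin{equation}\label{grad}
C^{-1}\psi\le|\pa\psi|_\omega\le C\psi
\end{equation}
outside a compact set. Thus, for large $L$,
\[
\Omega_L=\{\psi<L\}
\]
is a strictly pseudoconvex domain diffeomorphic to $X$. Near $M_L=\pa\Omega_L$ we consider the triple
\begin{equation}\label{triple}
\rho_L=\psi-L,\qquad
v_L=\frac{L^2}2e^{-\rho_L}\det(\psi_{I\ol J}),\qquad
\xi=\frac{\operatorname{grad}\psi}{|d\psi|^2}.
\end{equation}
The Einstein equation for $\omega$ says that $v_L$ is flat. On $M_L$ we have $\calJ[\rho_L]=\det(\psi_{I\ol J})|\pa\psi|_\omega^2$, where $|\pa\psi|^2_\omega=\psi^{I\ol J}\psi_I\psi_{\ol J}$. So the pseudo-Einstein contact form \eqref{theta} is
\begin{equation}\label{thetaL}
\th_L=\kappa_L\,d^c\psi\big|_{TM_L},\qquad
\kappa_L=\big(2|\pa\psi|^2_\omega/L^2\big)^{-1/(n+2)}.
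\end{equation}

The first lemma says that these structures do not degenerate locally, even near the crossings of $D$.

\begin{lem}\label{compact}
Let $L_\nu\to\infty$, and let $p_\nu\in M_{L_\nu}$ converge to $p\in D$. After passing to a subsequence, there are local biholomorphisms from a fixed neighborhood of $0$ in $\bC\times\bC^n\ni(w,\zeta')$ into $X$, sending $0$ to $p_\nu$, under which the pull-backs of \eqref{triple} converge in $C^\infty$. The limit has the form
\[
\rho=\Re w+\phi(\zeta'),\qquad v>0,\qquad \xi=\pa/\pa\Re w,
\]
with $\phi$ strictly plurisubharmonic.
\end{lem}

\begin{proof}
We work in a chart centered at $p$. For $j\le k$, put $t_j=x_j(p_\nu)$, which tends to $\infty$. On the polydisc $\{|\zeta_I|<1/2\}$, define $z=\Phi_\nu(\zeta)$ by
\[
z_j=z_j(p_\nu)e^{-t_j\zeta_j/2}\quad(j\le k),\qquad
z_j=z_j(p_\nu)+\zeta_j\quad(j>k).
\]
These are the usual quasi-coordinates. We have $x_j=t_j(1+\Re\zeta_j)$, and $\Phi_\nu^*\omega_P$ does not depend on $\nu$. By \eqref{psi},
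\[
\Phi_\nu^*\rho_{L_\nu}=\sum_{j\le k}a_jt_j\Re\zeta_j+\varphi_\nu(\zeta),
\]
where
\[
\varphi_\nu=-2\sum_{j\le k}\log(1+\Re\zeta_j)+\Phi_\nu^*u-u(p_\nu).
\]
The functions $\varphi_\nu$ are bounded in $C^\infty$, and $\ddb\varphi_\nu=\Phi^*_\nu\omega$ is uniformly positive. So we may assume that $\varphi_\nu$ converges to a strictly plurisubharmonic function $\varphi$.

It remains to absorb the large linear term. Passing to a subsequence and renumbering, we may assume that $\tau=a_0t_0$ is the largest of the numbers $a_jt_j$. Put $b_\alpha=a_\alpha t_\alpha/\tau\le1$ for $\alpha\le k$, and $b_\alpha=0$ for $\alpha>k$. We may assume that $b\to b^\infty$. Since $L_\nu=\sum(a_jt_j-2\log t_j)+O(1)$, we get
\begin{equation}\label{Ltau}
L_\nu/\tau\to1+\textstyle\sum_\alpha b^\infty_\alpha .
\end{equation}
Now replace $\zeta_0$ by $w=\sum_{j\le k}a_jt_j\zeta_j$, so that
\[
\zeta_0=w/\tau-b\cdot\zeta' .
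\]
For large $\nu$, the set $\{|w|<1,\ |\zeta_\alpha|<1/(4n)\}$ is mapped into $\{|\zeta_I|\le1/3\}$. On this set,
\[
\rho_{L_\nu}=\Re w+\varphi_\nu(w/\tau-b\cdot\zeta',\zeta')\ \longrightarrow\ \Re w+\phi(\zeta')
\]
in $C^\infty$, where $\phi(\zeta')=\varphi(-b^\infty\cdot\zeta',\zeta')$. This is the restriction of $\varphi$ to a complex hyperplane, so it is strictly plurisubharmonic.

The Jacobian of $(w,\zeta')\mapsto\zeta$ is $1/\tau$. Hence, in the coordinates $(w,\zeta')$,
\begin{equation}\label{vL}
v_{L_\nu}=\frac{L_\nu^2}{2\tau^2}\,e^{-\rho_{L_\nu}}
\det\Big(\frac{\pa^2\varphi_\nu}{\pa\zeta_I\pa\ol\zeta_J}\Big).
\end{equation}
By \eqref{Ltau}, this converges in $C^\infty$ to a positive function.

Finally, in the coordinates $\zeta$, the form $\tau^{-1}d\psi$ converges to a nonzero constant form. So $\tau\xi$ is bounded in $C^\infty$, and therefore $\xi\zeta_\alpha\to0$ and $\pa\varphi_\nu(\xi)\to0$. The identities $\pa\psi(\xi)=\frac12$ and $\pa\psi=\frac12dw+\pa\varphi_\nu$ then give $\xi w\to1$.
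\end{proof}

Away from the crossings we can identify the limit.

\begin{lem}\label{identify}
If $p\in D_0^\circ$, then the limit in Lemma \ref{compact} is the model \eqref{model} for the metric $\omega_0$ near $p$.
\end{lem}

\begin{proof}
Here $k=0$, and we write $t=t_0$. Let $H=\{\eta\in\bC:\Re\eta>0\}$, with the complete K\"ahler--Einstein metric
\[
\omega_H=\frac{i\,d\eta\wedge d\ol\eta}{2(\Re\eta)^2}.
\]
In a chart at any point of $D_0^\circ$, consider the maps
\[
F_\nu(\eta,z')=(e^{-t\eta/2},z'),\qquad\eta\in H.
\]
The metric $F_\nu^*\omega_P$ is independent of $\nu$, so $F_\nu^*\omega$ is bounded in $C^\infty$ on compact sets.

If $\wt z$ is another chart, then locally $\wt z_0=z_0e^{\gamma(z)}$ with $\gamma$ holomorphic. The corresponding maps $F_\nu$ are related by
\[
\wt\eta=\eta-\frac2t\,\gamma(e^{-t\eta/2},z'),\qquad
\wt z{}'=\wt z{}'(e^{-t\eta/2},z').
\]
These transformations converge to $(\eta,z')\mapsto(\eta,\wt z{}'(0,z'))$. Hence, along a diagonal subsequence, the limits of $F_\nu^*\omega$ patch together to a K\"ahler--Einstein metric $\omega_\infty$ on $H\times D_0^\circ$.

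Finitely many charts, including charts at the crossings, cover $D_0$. In each of them, $\omega$ and $\omega_0$ are uniformly equivalent to their Poincar\'e models. It follows that $\omega_\infty\ge c\,(\omega_H+\omega_0)$ for some $c>0$, so $\omega_\infty$ is complete. By the Schwarz lemma for volume forms \cite{Y,MY}, a complex manifold carries at most one complete K\"ahler--Einstein metric. Therefore
\[
\omega_\infty=\omega_H+\omega_0 .
\]

The map $\Phi_\nu$ is the composition of $F_\nu$ with a translation that converges to $\zeta\mapsto(1+\zeta_0,\zeta')$. Thus $\ddb\varphi=\omega_H+\omega_0$ with $\eta=1+\zeta_0$. Since $b=0$, we obtain $\ddb\phi=\omega_0$. On $\zeta_0=0$ we have $\det(\varphi_{I\ol J})=\frac12\det(\phi_{\alpha\ol\beta})$, and $L_\nu/\tau\to1$. So \eqref{vL} converges to $\frac14e^{-\rho}\det(\phi_{\alpha\ol\beta})$.
\end{proof}

\begin{rem}
At a crossing, the hyperplane $\zeta_0=-b^\infty\cdot\zeta'$ may be oblique, and then $\ddb\phi$ need not be Einstein. We will use only the fact that a limit exists there.
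\end{rem}

\section{Proof of the theorem}
Consider triples $(\rho,v,\xi)$ consisting of a defining function of a strictly pseudoconvex hypersurface, a flat volume form and a vector field. By a {\em local invariant} we mean a rule $\calI$ that assigns a number to each such triple and each point of $\{\rho=0\}$, is independent of the holomorphic coordinates, and depends continuously on a finite jet of the triple at the point. We write $\calI_j(p)$ for its value on the model \eqref{model} for $\omega_j$ over $p\in D^\circ_j$.

\begin{thm}\label{limit}
For every local invariant $\calI$, evaluated on the triples \eqref{triple},
\[
\lim_{L\to\infty}\int_{M_L}\calI\,\th_L\wedge(d\th_L)^n
=2\pi\sum_ja_j\int_{D_j^\circ}\calI_j\,\omega_j^n .
\]
\end{thm}

\begin{proof}
Let $\sigma_L$ be the positive measure $d^c\psi\wedge\omega^n$ on $M_L$. By \eqref{thetaL}, the integral in question is $\int G_L\,d\sigma_L$ with $G_L=\kappa_L^{n+1}\calI$.

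Any sequence $p_\nu\in M_{L_\nu}$ with $L_\nu\to\infty$ has a subsequence converging to a point of $D$. By Lemma \ref{compact}, $G_{L_\nu}(p_\nu)$ converges along a further subsequence. Hence there is a constant $C$ such that
\begin{equation}\label{bounded}
|G_L|\le C\quad\text{on }M_L\text{ for all large }L.
\end{equation}
If $p_\nu\to p\in D_j^\circ$, then Lemma \ref{identify} gives $G_{L_\nu}(p_\nu)\to\calI_j(p)$. In particular, $|\calI_j|\le C$.

Next we examine $\sigma_L$ in a chart at a point of $D_0^\circ$. By \eqref{psi}, we have $\pa\psi/\pa x_0=a_0+O(1/x_0)$. So, for large $L$, the hypersurface $M_L$ is a graph over the variables $(\vartheta,z')$, where $\vartheta=\arg z_0\in\bR/2\pi\mathbb Z$. The coordinate of Lemma \ref{compact} is now
\[
w=-2a_0\log\big(z_0/z_0(p_\nu)\big),
\]
and on the model, $d^c\rho\wedge(dd^c\rho)^n=\frac12\,d\Im w\wedge\omega_0^n$. Lemma \ref{identify} applies to every sequence $p_\nu$ with a limit in $D_0^\circ$. It follows that the densities of $\sigma_L$ and $G_L\sigma_L$ in the variables $(\vartheta,z')$ converge, locally uniformly, to those of $a_0\,d\vartheta\,\omega_0^n$ and $a_0\calI_0\,d\vartheta\,\omega_0^n$. The same holds along each $D_j^\circ$.

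Let $f\colon\ol X\to[0,1]$ be continuous and vanish near the singular set of $D$. Using a partition of unity, we obtain
\begin{equation}\label{weak}
\begin{aligned}
\int f\,d\sigma_L&\to2\pi\sum_ja_j\int_{D_j^\circ}f\,\omega_j^n,\\
\int fG_L\,d\sigma_L&\to2\pi\sum_ja_j\int_{D_j^\circ}f\,\calI_j\,\omega_j^n .
\end{aligned}
\end{equation}

We claim that no mass is left at the crossings. Stokes' theorem gives $\sigma_L(M_L)=\int_{\Omega_L}\omega^{n+1}$. By \eqref{volX}, \eqref{adm} and \eqref{volD}, this converges to
\begin{equation}\label{mass}
(2\pi)^{n+1}(K+D)^{n+1}=2\pi\sum_ja_j\int_{D_j^\circ}\omega_j^n .
\end{equation}
Subtracting the first line of \eqref{weak} and using \eqref{bounded}, we get
\[
\limsup_{L\to\infty}\Big|\int(1-f)G_L\,d\sigma_L\Big|
\le2\pi C\sum_ja_j\int_{D_j^\circ}(1-f)\,\omega_j^n .
\]
The right-hand side tends to $0$ as $f$ increases to $1$ off the singular set of $D$. Together with the second line of \eqref{weak}, this proves the assertion.
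\end{proof}

By (Q1), we may take $\calI=Q'$. By (Q2), each $\calI_j$ is the constant $2(n!)^2\lambda^{n+1}$ with $\lambda=-1/(n+1)$. Theorem \ref{limit} and \eqref{mass} therefore give
\[
\ol Q{}'(M_L)\to2(n!)^2(2\pi)^{n+1}\lambda^{n+1}(K+D)^{n+1}.
\]
Dividing by $\ol Q{}'(S^{2n+1})=2(n!)^2(2\pi)^{n+1}$, we obtain the theorem stated in the introduction.

\medskip
For Corollary A, we also need to know that $q$ can always be lowered.

\begin{lem}\label{lower}
Let $\Omega\subset\bC^2$ be a bounded strictly pseudoconvex domain. Every number less than $q(\pa\Omega)$ is the value of $q$ for a bounded strictly pseudoconvex domain in $\bC^2$ diffeomorphic to $\Omega$.
\end{lem}

\begin{proof}
Since $q$ is continuous along smooth families, it suffices to deform $\Omega$ so that $q$ becomes arbitrarily negative. Near a boundary point, choose holomorphic coordinates $(z,w)$ in which $\pa\Omega$ is
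\[
\rho=2\Re w+|z|^2+f(z,\Im w)=0,
\]
with $f$ vanishing to third order at $0$. Cutting off $f$ in a small ball is a $C^2$-small change, so it can be made through strictly pseudoconvex hypersurfaces. We may thus assume that $f=0$ near $0$.

Let $\varrho\not\equiv0$ be a smooth function with compact support in this neighborhood. For large $m$, we replace $f$ there by $s f_m$, $0\le s\le1$, where
\[
f_m=m^{-3}\varrho\cos mx,\qquad x=\Re z .
\]
The derivatives of $f_m$ of order at most $2$ are $O(1/m)$, so all these hypersurfaces are strictly pseudoconvex. The derivatives of order $3$ and $4$ are $O(1)$, except for
\[
\pa_x^4f_m=m\varrho\cos mx+O(1).
\]

Let $\th$ be given by \eqref{theta}, with $v$ the Euclidean volume form of $\bC^2$. Its curvature and torsion depend on the $4$-jet of $f$. They are affine in the fourth derivatives, and the coefficients of these derivatives depend smoothly on the $2$-jet. So we need only the coefficient of $\pa^4_xf$ at $f=0$, which can be found by taking $f=f(x)$.

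In that case $d^c\rho$ is torsion free, with Levi form $h=1+f_{z\ol z}$ and scalar curvature $-h^{-1}(\log h)_{z\ol z}$. Also $\calJ[\rho]=h$, so $\th=e^{2\up}d^c\rho$ with $\up=\frac16\log(v/h)$. By \eqref{trans}, the fourth order terms of $\Scal$ and $A_{11}$ at $f=0$ are $\frac13v^{-1/3}f_{zz\ol z\ol z}$ and $-\frac i3f_{zzz\ol z}$. For $f=f_m$ we conclude that
\[
\Scal=\tfrac1{48}v^{-1/3}\pa_x^4f_m+O(1),\qquad
|A|=\tfrac1{48}v^{-1/3}|\pa_x^4f_m|+O(1).
\]
Now (Q3) gives $q\le-cm^2+O(m)$ for some $c>0$.
\end{proof}

\begin{proof}[Proof of Corollary A]
(1) Let
\[
X=\{(z,w)\in\bC^2: zw(z-1)(w-1)(z-w)\ne0\}.
\]
Together with the line at infinity, the removed lines form a complete quadrilateral. Blowing up its four triple points gives the del Pezzo surface $\ol X$ of degree $5$, and $D$ is the sum of its ten lines. We have $D\sim-2K$. So $K+D\sim-K$ is ample, \eqref{adm} holds with $a_j=1/2$, and $(K+D)^2=5$. The ten lines meet in $15$ points, so $\chi(X)=7-(20-15)=2$. By the theorem, $q(\pa\Omega_L)\to5/4$.

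(2) Let $X=\bC^2\setminus\{z^d+w^d=1\}$ with $d\ge3$, and let $\ol X=\bP^2$. Then $D$ consists of a smooth curve of degree $d$ and a transversal line. Thus $K+D$ has degree $d-2$, and \eqref{adm} holds with $a_j=(d-2)/(d+1)$. The theorem gives $q(\pa\Omega_L)\to(d-2)^2/4$. So $q$ is unbounded above, and Lemma \ref{lower} supplies all the remaining values.
\end{proof}

For Corollary B, recall Fefferman's expansion of the Bergman kernel on the diagonal,
\[
B=\alpha\,(-\rho)^{-n-2}+\beta\log(-\rho),
\]
where $\alpha$ and $\beta$ are smooth up to the boundary. Each derivative of $\beta$ at a boundary point is a continuous function of a finite jet of $\rho$ at that point, and the Taylor series of $\beta$ transforms as a volume density \cite{F2}. Hence
\begin{equation}\label{betal}
\beta_l=\xi^l(\beta/v)\big|_{\rho=0},\qquad l=0,1,2,\dots,
\end{equation}
are local invariants. When $\xi$ is transversal, they all vanish identically if and only if $\beta$ vanishes to infinite order at the boundary.

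\begin{proof}[Proof of Corollary B]
Let $X=(\bC\setminus\{0,1\})^{n+1}$ and $\ol X=(\bP^1)^{n+1}$. Then $K+D$ has multidegree $(1,\dots,1)$. So $X$ is admissible with $a_j=1/3$, and $(K+D)^{n+1}=(n+1)!$. The statement on the volumes is Theorem \ref{limit} for $\calI=1$.

Each $\omega_j$ is locally a product of $n$ hyperbolic metrics. The model \eqref{model} is therefore locally the boundary of the disc bundle in the anticanonical bundle of a product of $n$ compact hyperbolic curves. Disc bundles over compact locally homogeneous polarized K\"ahler manifolds have no logarithmic term \cite{EXX}, so $\beta_l=0$ on the model.

The Chern--Moser tensor of the model is the Bochner tensor of $\omega_j$, whose norm is a constant $c_n$. For $n\ge2$, the metric $\omega_j$ is Einstein but does not have constant holomorphic sectional curvature, so $c_n>0$. It remains to apply Theorem \ref{limit} to $\calI=\big||S|-c_n\big|+|\beta_l|$.
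\end{proof}

\begin{proof}[Proof of the proposition]
Let $\wt\omega_\nu$ be the Cheng--Yau metric of $U_\nu$ \cite{ChY}, and put $u_\nu=\log(\wt\omega_\nu^2/\omega^2)$. Then $\wt\omega_\nu=\omega+\ddb u_\nu$, and $u_\nu\to+\infty$ at $\pa U_\nu$. At a minimum point of $u_\nu$ we have $\wt\omega_\nu\ge\omega$, so $u_\nu\ge0$.

We first show that $u_\nu\to0$ locally uniformly. Fix $0<\epsilon<1$, and consider on $\Omega_L$ the barrier
\[
b(\psi)=\epsilon\psi+3\epsilon-3\log(1-e^{\psi-L}).
\]
We have
\[
\frac{(\omega+\ddb b)^2}{\omega^2}=(1+b')\big(1+b'+b''|\pa\psi|^2_\omega\big),
\]
and $|\pa\psi|_\omega\le CL$ on $\Omega_L$ by \eqref{grad}. Where $\psi\le L/2$, this ratio tends uniformly to $(1+\epsilon)^2<e^{3\epsilon}$ as $L\to\infty$. Where $\psi\ge L/2$, it is at most $CL^2(1-e^{\psi-L})^{-3}$, and $CL^2\le e^{\epsilon L/2}$ for large $L$. So, for large $L$, the ratio is at most $e^b$ throughout $\Omega_L$.

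If $\ol\Omega_L\subset U_\nu$, then $u_\nu-b$ attains its maximum in $\Omega_L$. At that point $\wt\omega_\nu\le\omega+\ddb b$, and hence $e^{u_\nu}\le e^b$. Thus $u_\nu\le b$ on $\Omega_L$. Letting $\nu\to\infty$, then $L\to\infty$, and then $\epsilon\to0$, we obtain the locally uniform convergence.

Next put $T=\tr_{\wt\omega_\nu}\omega$ and $\Delta=\tr_{\wt\omega_\nu}\ddb$. The curvature of $\omega$ is bounded, so the Chern--Lu inequality (see \cite{Y}) gives $\Delta\log T\ge-1-CT$, with $C$ independent of $\nu$. Since $\Delta u_\nu=2-T$,
\[
\Delta\big(\log T-(C+1)u_\nu\big)\ge T-2C-3 .
\]
The function in parentheses tends to $-\infty$ at $\pa U_\nu$, because $T$ is bounded for each $\nu$. Evaluating at its maximum and using $u_\nu\ge0$, we get
\[
T\le(2C+3)e^{(C+1)u_\nu}.
\]
Combined with $\wt\omega_\nu^2=e^{u_\nu}\omega^2$, this shows that $\wt\omega_\nu$ and $\omega$ are uniformly equivalent on each compact set. The interior Evans--Krylov and Schauder estimates then give $\wt\omega_\nu\to\omega$ in $C^\infty$ on compact sets.

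The Chern forms of $\omega$ satisfy $\int_Xc_2=\chi(X)$ and $\int_Xc_1^2=(K+D)^2$; see \cite{K}. By (Q3) and Fatou's lemma,
\[
\liminf_{\nu\to\infty}\big(\chi(X)-q(\pa U_\nu)\big)
\ge\int_X\big(c_2-\tfrac13c_1^2\big)=\chi(X)-\tfrac13(K+D)^2,
\]
which is the required inequality.
\end{proof}

\end{document}
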